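\documentclass{article}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\bbox}{\hfill\vrule height.6em width.6em depth0em\medskip}

\title{The Wiener Criterion for Minima and Almost Minima\\
of Non-Differentiable Variational Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
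The classical Wiener test, with exponent $\frac1{p-1}$, is shown to be
necessary and sufficient for the boundary continuity of minima, and of
bounded almost minima, of $\int f(x,u,Du)dx$. The integrand is only
measurable in $x$ and need not be differentiable in $u$, so that there is
no Euler equation. We require a Dini condition on the square root of the
modulus of continuity of $f$ in $u$, and a Dini condition on the gauge of
almost minimality. Examples show that neither can be weakened.
\end{abstract}

\section{Introduction}\label{S:intro}
Fix $N\ge2$, $1<p\le N$ and a bounded open set $E\subset\rn$, and consider
\[
J(u;A)=\int_{E\cap A}f(x,u,Du)\,dx,\qquad J(u)=J(u;E).
\]
The integrand is a Carath\'eodory function, convex in its last argument.
We assume that for a.e.\ $x$, all $u,v\in\mathbb R$, $\xi\in\rn$ and
$|t|\le\frac12$,
\begin{gather}
C_o|\xi|^p\le f(x,u,\xi)\le C_1|\xi|^p,\label{f1}\\
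|f(x,u,\xi)-f(x,v,\xi)|\le\mu(|u-v|)\,|\xi|^p,\label{f2}\\
f\big(x,u,(1+t)\xi\big)+f\big(x,u,(1-t)\xi\big)-2f(x,u,\xi)
\le C_2t^2|\xi|^p.\label{f3}
\end{gather}
Here $C_o,C_1,C_2$ are positive constants and $\mu\ge0$ is non-decreasing.
Condition (\ref{f3}) holds whenever $f$ is positively $p$-homogeneous in
$\xi$, or is $C^2$ for $\xi\ne0$ with $|f_{\xi\xi}|\le C|\xi|^{p-2}$. The
model is $f=a(x,u)|\xi|^p$, with $a$ measurable in $x$ and H\"older
continuous in $u$.

Let $g\in W^{1,p}_{\rm loc}(\rn)$ be bounded and continuous. A function
$u$ has \emph{datum} $g$ if $u-g\in W^{1,p}_o(E)$; it is understood that
$u=g$ outside $E$. It is a \emph{minimum} if it minimizes $J$ among the
functions with the same datum. Minima exist by the direct method, and by
truncation they lie between $\inf g$ and $\sup g$. Given a non-decreasing
gauge $\om:[0,\infty)\to[0,\infty)$, we call $u$ an \emph{almost minimum}, or
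\emph{$\om$-minimum}, if for some $L\ge1$
\begin{equation}\label{omin}
J(u;B)\le\big(1+\om(r)\big)J(u+\vp;B)+Lr^N
\end{equation}
for every ball $B$ of radius $r\le1$ and every $\vp\in W^{1,p}_o(E\cap B)$.
The last term accommodates any bounded lower order term $h(x,u)$ in the
integrand, even a discontinuous one.

With $\capp(K,U)$ the variational $p$-capacity of the condenser $(K,U)$,
set
\begin{equation}\label{wiener}
\dl_y(\rho)=\frac{\capp\big(\bar B_\rho(y)\setminus E,B_{2\rho}(y)\big)}
{\rho^{N-p}},\qquad
I(y;\rho,r)=\int_\rho^r[\dl_y(t)]^{\frac1{p-1}}\frac{dt}t.
\end{equation}
The two hypotheses that matter are
\begin{gather}
\int_0^1\sqrt{\mu(t)}\,\frac{dt}t<\infty,\label{dinimu}\\
\int_0^1\om(t)\,\frac{dt}t<\infty.\label{diniom}
\end{gather}
Throughout, suprema, infima and limits of Sobolev functions are essential
ones. In the positive results $\gm>1$ denotes a constant depending only on
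the data $\{N,p,C_o,C_1,C_2,\mu,\om,L\}$.

\begin{theorem}\label{T1}
Assume (\ref{f1})--(\ref{f3}) and (\ref{dinimu}), and let $y\in\partial E$.

{\rm(i)} If $u$ is a minimum with datum $g$, and $|g|\le L$, then for
$0<\rho<r$
\begin{equation}\label{est1}
\sup_{B_\rho(y)}|u-g(y)|\le\osc_{B_r(y)}g
+\gm\Big(\sup_{B_r(y)}|u-g(y)|\Big)
\exp\Big(-\frac1\gm I(y;\rho,r)\Big).
\end{equation}

{\rm(ii)} If $I(y;0,1)<\infty$, there is $g\in C_o^\infty(\rn)$ with
$g(y)=1$, such that every minimum with datum $g$ satisfies
$\liminf_{E\ni x\to y}u(x)\le\frac14$.
\end{theorem}

\begin{theorem}\label{T2}
Assume (\ref{f1})--(\ref{f3}), (\ref{dinimu}) and (\ref{diniom}). Let $u$
be an $\om$-minimum with datum $g$, where $|u|,|g|,|Dg|\le L$. Then for
$y\in\partial E$ and $0<\rho<r\le1$
\begin{equation}\label{est2}
\sup_{B_\rho(y)}|u-g(y)|\le\gm\Big\{\exp\Big(-\frac1\gm I(y;\rho,r)\Big)
+r+\int_0^r\om(t)\frac{dt}t\Big\}.
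\end{equation}
\end{theorem}

Letting first $\rho\to0$ and then $r\to0$ gives the Wiener criterion.

\begin{corollary}\label{C1}
Assume (\ref{f1})--(\ref{f3}), (\ref{dinimu}) and (\ref{diniom}). For
$y\in\partial E$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $I(y;0,1)=\infty$;
\item[\rm(b)] every minimum with continuous datum $g$ tends to $g(y)$ at $y$;
\item[\rm(c)] every bounded $\om$-minimum with Lipschitz datum $g$ tends to
$g(y)$ at $y$.
\end{itemize}
\end{corollary}

The regular points are therefore those of the $p$-Laplacian, whatever $f$
and $\om$ may be. In particular, by the Kellogg property for that operator
(\cite[Chapter~9]{HKM}), the irregular ones form a set of capacity zero.
The two Dini conditions are the exact thresholds. Call \emph{modulus} a
continuous, concave, non-decreasing function on $[0,\infty)$ that vanishes
at zero.

\begin{theorem}\label{T3}
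In each of the following cases there are a bounded open set $E$, a point
$y\in\partial E$ with $I(y;0,1)=\infty$, and a bounded function $u$ with
smooth datum $g$, which does not tend to $g(y)$ at $y$.

{\rm(i)} $1<p<N$, $\om$ is any modulus violating (\ref{diniom}), and $u$ is
an $\om$-minimum of $\int|Du|^pdx$. One may even replace $L$ by $\om(r)$
in (\ref{omin}).

{\rm(ii)} $p=2<N$, $\mu$ is any modulus violating (\ref{dinimu}), and $u$
is the unique minimum of $\int a(x,u)|Du|^2dx$, for a suitable coefficient
with $1\le a\le2$ and $|a(x,u)-a(x,v)|\le\mu(|u-v|)$.
\end{theorem}

For instance, let $\om(t)=|\log t|^{-\alpha}$ and $\mu(t)=|\log t|^{-\beta}$
near zero. The criterion holds if $\alpha>1$ and $\beta>2$, and it can fail
as soon as $\alpha=1$ or $\beta=2$.

\subsection{Novelty and Significance}
For equations the subject is classical. Wiener's test \cite{W} was extended
to linear operators with measurable coefficients by Littman, Stampacchia
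and Weinberger \cite{LSW}. For quasilinear equations its sufficiency is due
to Maz'ya \cite{Mz} and to Gariepy and Ziemer \cite{GZ}. Its necessity is
due to Lindqvist and Martio \cite{LM} for $p>N-1$, and to Kilpel\"ainen and
Mal\'y \cite{KM} for all $p$; see \cite{MZ} for lower order terms. All these
proofs use the equation.

If $f$ is merely H\"older continuous in $u$, as in the theory of Giaquinta
and Giusti \cite{GG1}, there is no equation. The available boundary results
then come from viewing a minimum as a $Q$-minimum of $\int|Du|^p$, with
$Q=C_1/C_o$ (\cite{GG2}). For $Q$-minima, Ziemer \cite{Z} gave a sufficient
condition with an exponentially small integrand. DiBenedetto and Gianazza
\cite{DG} replaced it by a power $\dl_y^{1/\eps}$, with $\eps$ small, and
left open whether $\eps=p-1$ can be reached. They named almost minimizers,
and minimizers with no Euler equation, as cases of interest.
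J.~Bj\"orn \cite{B2} obtained every exponent larger than $\bar\alpha/(p-1)$,
where $\bar\alpha>1$ solves $\bar\alpha^p=Q\,(1+p(\bar\alpha-1))$. In the
converse direction she obtained the exponent $1/p$ (\cite{B1}).
Theorem~\ref{T1} closes the gap between these exponents from both sides,
for every ellipticity ratio. Theorem~\ref{T3}(ii) shows that under
(\ref{f1}) alone the value $\eps=p-1$ is false, even for exact minima.

Almost minima in the sense of (\ref{omin}) go back to Anzellotti \cite{A};
see also \cite{G,DaT}. They are in general not $Q$-minima, because the error
involves the energy in the whole ball rather than on the set $[\vp\ne0]$.
They need not satisfy the energy inequalities on level sets. Their interior
H\"older continuity, due to Dolcini, Esposito and Fusco \cite{DEF}, needs no
Dini condition. We know of no earlier Wiener-type condition for them.

The proofs rest on a substitute for the conservation of flux. Minimality
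alone makes the fluxes through two consecutive dyadic bands of levels, of
height $k$, agree up to a factor $1+O(\sqrt{\mu(k)})$, and (\ref{dinimu})
makes the product of these factors converge. For almost minima, the error
committed at radius $r$ is the $p$-th root of $\om(r)$ times the scaled
energy. That energy is in turn bounded by the $(p-1)$-th power of the amount
by which the oscillation has just decreased. This is why $\om$, and not
$\om^{1/p}$, appears in (\ref{diniom}).

Several ingredients are borrowed. Proposition~\ref{P:cacc} is Tolksdorf's
inequality \cite{T}. Its combination with the weak Harnack inequality at the
boundary follows \cite{GZ,DG}. Sharp capacity estimates without an equation
were first sought by Martio \cite{Ma}. The iteration in \S\ref{S:nec} is a
variant of the one in \cite{KM}. The penalization in \S\ref{S:T2} replaces
the use of Ekeland's principle in \cite{DEF}, and the perforations in
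\S\ref{S:exom} are of the kind studied in \cite{CM}. We do not address the
optimality of (\ref{dinimu}) for $p\ne2$, nor that of either condition for
$p=N$.

\section{Main Tools in the Proofs}\label{S:tools}
Sobolev functions are taken quasi-continuous. A function in $W^{1,p}(\rn)$
belongs to $W^{1,p}_o(U)$ if and only if it vanishes quasi everywhere (q.e.)
outside $U$ (\cite[Theorem~4.5]{HKM}). This is how all test functions below
are seen to be admissible. We also use the elementary bounds
(\cite[Chapter~2]{HKM})
\begin{equation}\label{capdouble}
\dl_y(t)\le\gm,\qquad \dl_y(t)\le\gm\dl_y(t')\quad\text{for }t\le t'\le16t,
\end{equation}
which allow one to pass between Wiener sums and Wiener integrals.

The substitution $x\to x_o+rx$ replaces $f$ by $r^pf(x_o+rx,u,\xi/r)$ and
multiplies $J$ by $r^{p-N}$. Neither this nor $u\to c\pm u$ affects
(\ref{f1})--(\ref{f3}). In this section we therefore work in the unit ball
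$B_1$, and keep the name $E$ for the rescaled set.

\subsection{Penalized Minima and Test Functions}
A function $w\in W^{1,p}(B_1)\cap L^\infty(B_1)$ is a \emph{penalized
minimum} with parameter $\theta\ge0$ if
\begin{equation}\label{pen}
J(w;B_1)\le J(w+\vp;B_1)+\theta^{p-1}\int|\vp|\,dx
\qquad\text{for all }\vp\in W^{1,p}_o(E\cap B_1).
\end{equation}
A minimum satisfies this for every $\theta\ge0$. In the rest of the section
$w$ is a penalized minimum.

\begin{proposition}\label{P:cacc}
Let $z=(w-k)_\pm$, and let $\eta\in W^{1,p}_o(B_1)$ be bounded and
non-negative, with $z\eta=0$ q.e.\ on $B_1\setminus E$. Then
\begin{equation}\label{cacc}
\int|Dz|^p\eta^pdx\le\gm\int z^p|D\eta|^pdx+\gm\theta^{p-1}\int z\eta^pdx.
\end{equation}
\end{proposition}
\pf For $t,\eps>0$ take $\vp=\mp z\min\{(\eta-t)_+/(\eps t),1\}$ in
(\ref{pen}). By (\ref{f1}),
\[
C_o\int_{[\eta>t]}|Dz|^pdx\le2^pC_1\int_{[t<\eta<(1+\eps)t]}
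\Big(|Dz|^p+\frac{z^p|D\eta|^p}{(\eps t)^p}\Big)dx
+\theta^{p-1}\int_{[\eta>t]}z\,dx.
\]
Multiply by $pt^{p-1}$ and integrate over $t>0$. The term with $|Dz|^p$ on
the right becomes $2^pC_1(1-(1+\eps)^{-p})\int|Dz|^p\eta^pdx$, and is
absorbed for $\eps$ small.\bbox

\begin{corollary}\label{C:DT}
{\rm(i)} If $z=(w-k)_\pm$ vanishes q.e.\ on $B_1\setminus E$, then
\begin{equation}\label{supb}
\sup_{B_{1/2}}z\le\gm\Big(\int_{B_1}z\,dx+\theta\Big).
\end{equation}
{\rm(ii)} There is $q_o>0$, depending only on the data, with the following
property. If $w\ge0$ in $B_{1/2}$, and $w\ge M>0$ q.e.\ on $B_1\setminus E$,
then
\begin{equation}\label{wh}
\Big(\int_{B_{3/8}}\min\{w,M\}^{q_o}dx\Big)^{\frac1{q_o}}
\le\gm\Big(\inf_{B_{1/8}}\min\{w,M\}+\theta\Big).
\end{equation}
\end{corollary}
\pf By (\ref{cacc}) and Young's inequality, the inequalities
\[
\int_{B_\rho(x)}|D(v-l)_\pm|^p\le\frac\gm{(R-\rho)^p}\int_{B_R(x)}(v-l)_\pm^p
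+\gm\theta^p\big|B_R(x)\cap[(v-l)_\pm>0]\big|
\]
hold for $\rho<R$, $B_R(x)\subset B_1$ and $l\ge0$, with the upper sign for
$v=z$, and with the lower sign for $v=\min\{w,M\}$. In the second case the
levels $l>M$ follow from $l=M$. For non-negative functions in these two
De Giorgi classes, (\ref{supb}) and (\ref{wh}) are the local bound and the
weak Harnack inequality of DiBenedetto and Trudinger \cite{DT}.\bbox

\subsection{The Flux Across the Level Sets}
Let $e(x)$ be the right derivative at $t=0$ of the convex function
$t\mapsto f(x,w,(1+t)Dw)$. By convexity and (\ref{f1}),
\[
C_o|Dw|^p\le e\le2^pC_1|Dw|^p.
\]
Convexity and (\ref{f1}) also give
$|f(x,u,\xi+b)-f(x,u,\xi)|\le\gm(|\xi|+|b|)^{p-1}|b|$. Together with
(\ref{f3}) this yields, for $|a|\le\frac12$ and $b\in\rn$,
\begin{equation}\label{taylor}
f\big(x,w,(1+a)Dw+b\big)\le f(x,w,Dw)+ae+\gm a^2|Dw|^p
+\gm(|Dw|+|b|)^{p-1}|b|.
\end{equation}
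Let $d>0$, $k_i=2^id$ and $n\ge2$, and assume that
\begin{equation}\label{high}
w\ge k_n\quad\text{q.e.\ on }B_1\setminus E.
\end{equation}
For $\z\in C_o^\infty(B_1)$ with $0\le\z\le1$, and $0\le i\le n-1$, put
\[
A_i=[k_i\le w<k_{i+1}],\qquad F_i=\frac1{k_i}\int_{A_i}e\,\z^pdx.
\]
When an Euler equation exists, $F_i$ is the mean flux through the level
surfaces in $A_i$, weighted by $\z^p$.

\begin{lemma}\label{L:flux}
There is $\gm_1\ge1$, depending only on $N,p,C_o,C_1,C_2$, such that if
$0\le i\le n-2$, $\eps>0$ and
$\beta=\gm_1\big(\sqrt{\mu(k_i)}+\eps\big)\le\frac12$, then
\begin{equation}\label{step}
\begin{aligned}
\max\{F_i,F_{i+1}\}\le{}&(1+4\beta)\min\{F_i,F_{i+1}\}\\
&+2\gm_1\int_{A_i\cup A_{i+1}}
\big(\eps^{1-p}k_i^{p-1}|D\z|^p+\theta^{p-1}\big)dx.
\end{aligned}
\end{equation}
\end{lemma}
\pf Write $k=k_i$, $A=A_i\cup A_{i+1}$ and
$t_o=\sqrt{\mu(k)}+\eps\le\frac12$. Let $h$ be the function that equals $k$
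at $2k$, vanishes outside $(k,4k)$, and is affine on $[k,2k]$ and on
$[2k,4k]$. Then
\[
\int h'(w)\,e\,\z^pdx=k(F_i-F_{i+1}).
\]
Fix a Lipschitz function $\chi\not\equiv0$ with $0\le\chi\le1$, supported in
$[1,2]$, and for $\tau>0$ let $\eta=\chi(\z/\tau)$. By (\ref{high}),
$\vp=\pm t_oh(w)\eta$ is admissible in (\ref{pen}). Since $|\vp|\le k$, by
(\ref{f2}) replacing $w+\vp$ with $w$ in the second argument of $f$ costs at
most $t_o^2|D(w+\vp)|^p$. Next apply (\ref{taylor}) with
$a=\pm t_oh'(w)\eta$ and $b=\pm t_oh(w)D\eta$. Dividing by $t_o$ and using
both signs,
\[
\Big|\int h'(w)e\,\eta\,dx\Big|\le\gm\int_{A\cap[\tau<\z<2\tau]}
\big(t_o|Dw|^p+k|Dw|^{p-1}|D\eta|+k^p|D\eta|^p+\theta^{p-1}k\big)dx.
\]
On the set of integration $|D\eta|\le\gm|D\z|/\z$. By Young's inequality the
last integrand is thus at most
$\gm\big(t_o|Dw|^p+\eps^{1-p}k^p\z^{-p}|D\z|^p+\theta^{p-1}k\big)$. Multiply
by $\tau^{p-1}$ and integrate over $\tau>0$. Both
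$\int_0^\infty\chi(\z/\tau)\tau^{p-1}d\tau$ and
$\int_{\z/2}^\z\tau^{p-1}d\tau$ are positive constant multiples of $\z^p$.
After division by $k$ we find
\[
|F_i-F_{i+1}|\le\gm_1t_o(F_i+F_{i+1})
+\gm_1\int_A\big(\eps^{1-p}k^{p-1}|D\z|^p+\theta^{p-1}\big)dx,
\]
and (\ref{step}) follows.\bbox

From now on assume (\ref{dinimu}), and set
\[
\kappa=\frac N{N-1},\qquad \sigma=\frac{p-1}{\sqrt\kappa},\qquad
s=\kappa\sigma,\qquad\text{so that}\quad\sigma<p-1<s.
\]
Choose $\beta_o\in(0,\frac12]$ with $(1+4\beta_o)2^{\sigma-p+1}<1$. Then
choose $\eps_o>0$ and $k_*\in(0,\frac12]$ with
$\gm_1\big(\sqrt{\mu(k_*)}+\eps_o\big)\le\beta_o$. Finally put
\[
V=\frac1d\min\big\{\max\{w,d\},k_n\big\}.
\]
Directly from the definitions, for $0<q\le\sigma$,
\begin{equation}\label{DV}
\int|DV^{\frac qp}|^p\z^pdx\le\gm d^{1-p}\sum_{i=0}^{n-1}2^{i(q-p+1)}F_i.
\end{equation}

\begin{proposition}\label{P:cons}
Assume (\ref{high}) and $k_n\le k_*$. Then for all $0\le i,j\le n-1$ and
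$0<q\le\sigma$
\begin{gather}
F_i\le\gm F_j+\gm d^{p-1}\int_{[w\ge d]}V^s|D\z|^pdx+\gm\theta^{p-1},
\label{cons}\\
\sum_{i=0}^{n-1}2^{i(q-p+1)}F_i\le\gm F_0+\gm d^{p-1}\int V^q|D\z|^pdx
+\gm\theta^{p-1}.\label{moser}
\end{gather}
\end{proposition}
\pf Apply (\ref{step}) with $\eps=\eps_i$ defined by
$\eps_i^{1-p}=\eps_o^{1-p}2^{i(s-p+1)}$. The $\eps_i$ decay geometrically,
and $\sum_{i\le n-2}\sqrt{\mu(k_i)}\le2\int_0^1\sqrt{\mu(t)}\,dt/t$. Hence
the product of the factors $1+4\beta$ is bounded in terms of the data.
Moreover $\eps_i^{1-p}k_i^{p-1}\le\gm d^{p-1}V^s$ on $A_i\cup A_{i+1}$, and
each point lies in at most two of these sets. Iterating from $j$ to $i$, in
either direction, gives (\ref{cons}).

For (\ref{moser}) use (\ref{step}) with $\eps=\eps_o$ to bound $F_{i+1}$ by
$F_i$. Multiply by $2^{(i+1)(q-p+1)}$ and sum over $i$. The fluxes on the
right are absorbed by the choice of $\beta_o$.\bbox

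\subsection{Capacity and Energy in Terms of the Infimum}
\begin{proposition}\label{P:key}
Let $\theta>0$ and $0<M\le2L$. Assume that $w\ge0$ in $B_{1/2}$ and $w\ge M$
q.e.\ on $B_1\setminus E$, and set $d=\inf_{B_{1/8}}\min\{w,M\}+\theta$. Then
\begin{equation}\label{key}
M^{p-1}\capp\big(\bar B_{1/8}\setminus E,B_{1/4}\big)
+\int_{B_{1/8}}|D(w-M)_-|^pdx\le\gm d^{p-1}.
\end{equation}
\end{proposition}
\pf Let $K=\min\{M,k_*\}$, so that $M\le\gm K$. If $d>K/4$, then
(\ref{key}) follows from (\ref{capdouble}) and (\ref{cacc}). Otherwise choose
$n\ge2$ with $K/2<k_n\le K$. For $\z$ supported in $B_{3/8}$, inequality
(\ref{cacc}) and $\theta\le d$ give
\begin{equation}\label{F0}
F_0\le\frac\gm d\int|D(w-2d)_-|^p\z^pdx
\le\gm d^{p-1}\Big(1+\int|D\z|^pdx\Big).
\end{equation}
Since $V\ge1$, from (\ref{DV}), (\ref{moser}) and (\ref{F0}) we get
\[
\int|D(V^{\frac qp}\z)|^pdx\le\gm\big(1+\sup|D\z|^p\big)
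\int_{\operatorname{supp}\z}V^qdx+\gm,\qquad 0<q\le\sigma.
\]
By the Sobolev inequality, a bound for $V$ in $L^q$ on a ball thus gives a
bound in $L^{\kappa q}$ on any smaller concentric ball. By (\ref{wh}), $V$ is
bounded in $L^{q_o}(B_{3/8})$. Starting from an exponent
$s\kappa^{-m}\le q_o$, after $m$ steps we reach
\begin{equation}\label{Ls}
\int_{B_{1/4}}V^sdx\le\gm.
\end{equation}
Now fix $\z\in C_o^\infty(B_{1/4})$ equal to one on $\bar B_{1/8}$. By
(\ref{cons}) with $j=0$, (\ref{F0}) and (\ref{Ls}), we have
$F_i\le\gm d^{p-1}$ for all $i$. The function
\[
\eta=\z\min\Big\{\frac{(w-k_{n-1})_+}{k_{n-1}},1\Big\}
\]
equals one on $\bar B_{1/8}\cap[w\ge k_n]$. Since $s>p-1$, Chebyshev's
inequality and (\ref{Ls}) give
\[
\int|D\eta|^pdx\le\gm k_{n-1}^{1-p}F_{n-1}
+\gm\big|B_{1/4}\cap[w>k_{n-1}]\big|\le\gm\Big(\frac dK\Big)^{p-1}.
\]
This bounds the capacity in (\ref{key}). Using this $\eta$ in (\ref{cacc}),
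with $z=(w-M)_-$, bounds the energy in (\ref{key}) over $[w\ge k_n]$. The
energy over $B_{1/8}\cap[w<k_n]$ is at most
$\gm d^p+\gm\sum_ik_iF_i\le\gm d^{p-1}$, by (\ref{F0}).\bbox

\section{Proof of Theorem~\ref{T1}}\label{S:T1}
All balls in this section are centered at $y$.

\subsection{Reducing the Oscillation at a Boundary Point}
Let $k=\sup_{B_r}g$ and $M(t)=\sup_{B_t}(u-k)_+$. For $t\le r$ rescale $B_t$
to $B_1$. If $M(t/2)>0$, apply Proposition~\ref{P:key} to $w=M(t/2)+k-u$ with
$M=M(t/2)$, and let $\theta\to0$. The result is
\[
M(t/8)\le\Big(1-\frac1\gm[\dl_y(t/8)]^{\frac1{p-1}}\Big)M(t/2).
\]
Iterating along $t=4^{-j}r$ and using (\ref{capdouble}),
$M(\rho)\le\gm M(r)\exp(-I(y;\rho,r)/\gm)$. The same argument applied to $-u$
completes the proof of (\ref{est1}).

\subsection{Discontinuity When the Wiener Integral Converges}\label{S:nec}
Assume $I(y;0,1)<\infty$. For $r<\frac14$ to be chosen, let
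$g\in C_o^\infty(B_{2r})$ satisfy $0\le g\le1$, $g=1$ on $B_r$ and
$|Dg|\le2/r$. Let $u$ be any minimum with datum $g$, so that $0\le u\le1$.

\begin{lemma}\label{L:KM}
If $2\rho\le r$, $0\le l\le\frac14$ and $0<d\le k_*/4$, then
\begin{equation}\label{KM}
\fint_{B_{\rho/2}}\Big(\frac{u-l-2d}d\Big)_+^sdx\le\gm
\Big(\fint_{B_\rho}\Big(\frac{u-l}d\Big)_+^sdx
+\frac{\dl_y(\rho)}{d^{p-1}}\Big)^\kappa.
\end{equation}
\end{lemma}
\pf Rescale $B_{2\rho}$ to $B_1$, and denote by $Y$ the quantity raised to
the power $\kappa$ in (\ref{KM}). Put $w=u-l$ and $\theta=0$, and choose $n$
with $k_*/2<k_n\le k_*$. Then (\ref{high}) holds. Let
$\z\in C_o^\infty(B_{1/2})$ be a standard cutoff function, equal to one on
$B_{1/4}$. Let $\psi$ be the capacitary potential of
$\bar B_{1/2}\setminus E$ in $B_1$.

Use (\ref{cacc}) twice: with $z=(w-k_{n-1})_+$ and $\eta=\z(1-\psi)$, and
with $z=1-u$ and $\eta=\psi$. Adding the results,
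\begin{equation}\label{top}
\int_{[w>k_{n-1}]}|Dw|^p\z^pdx\le\gm\big|B_{1/2}\cap[w>k_{n-1}]\big|
+\gm\dl_y(\rho)\le\gm d^{p-1}Y,
\end{equation}
where we used $k_{n-1}>k_*/4$ and $d^s\le d^{p-1}$. Thus
$F_{n-1}\le\gm d^{p-1}Y$. By (\ref{cons}) with $j=n-1$, the same bound holds
for every $F_i$.

Let $W=\big((w_+/d)^{\sigma/p}-1\big)_+$. On $[w<k_n]$ we estimate $DW$ by
(\ref{DV}). On $[w\ge k_n]$ we have
$|DW|^p\le\gm d^{-\sigma}|Dw|^p\le\gm d^{1-p}|Dw|^p$, and (\ref{top})
applies. Moreover $W^p\le(w_+/d)^s$. Therefore
$\int|D(W\z)|^pdx\le\gm Y$. Since $(w/d-2)_+^s\le\gm W^{p\kappa}$, the
Sobolev inequality gives (\ref{KM}).\bbox

With $\gm$ as in (\ref{KM}), fix $\nu>0$ such that
$2^s\gm(2\nu)^\kappa\le\nu$. For $j\ge0$ define $\rho_j=2^{-j-1}r$ and
\[
d_j=\max\Big\{\frac{d_{j-1}}2,\Big(\frac{\dl_y(\rho_j)}\nu\Big)^{\frac1{p-1}}
\Big\},\qquad l_{j+1}=l_j+2d_j,
\]
starting from $d_{-1}=k_*/8$ and $l_0=0$. Then
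\[
\sum_{j\ge0}d_j\le d_{-1}+2\sum_{j\ge0}
\Big(\frac{\dl_y(\rho_j)}\nu\Big)^{\frac1{p-1}}\le\frac{k_*}4
\]
for all small $r$, and so $l_j\le\frac14$. Let $Y_j$ be the average of
$((u-l_j)/d_j)_+^s$ over $B_{\rho_j}$. By Lemma~\ref{L:KM}, $Y_j\le\nu$
implies $Y_{j+1}\le\nu$.

It remains to achieve $Y_0\le\nu$. Let $\psi$ now be the capacitary potential
of $\bar B_{2r}\setminus E$ in $B_{4r}$. The function $g\psi$ has datum $g$,
and comparison with it gives
$\int_{\rn}|Du|^pdx\le\gm r^{N-p}\dl_y(2r)$. The support of $u$ lies in
$B_R$, where $R=2+\operatorname{diam}E$. Bounding $u$ by the Riesz potential
of $|Du|$, and using H\"older's inequality,
\[
\fint_{B_{r/2}}u\,dx\le\gm\int_{B_R}\frac{|Du|\,dx}{(r+|x-y|)^{N-1}}
\le\gm\Big([\dl_y(2r)]^{\frac1{p-1}}\log\frac Rr\Big)^{\frac{p-1}p}.
\]
The lower limit of the right-hand side as $r\to0$ is zero, for otherwise the
Wiener integral would diverge. Since $0\le u\le1$ and $d_0\ge k_*/16$, we can
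choose $r$, independently of $u$, so that $Y_0\le\nu$. Then
\[
\fint_{B_{\rho_j}}\big(u-\tfrac14\big)_+^sdx\le\nu d_j^s\to0 .
\]
As $u=1$ on $B_r\setminus E$, this forces
$\liminf_{E\ni x\to y}u\le\frac14$.\bbox

\section{Proof of Theorem~\ref{T2}}\label{S:T2}
Let $u$ and $g$ be as in the theorem. If $B_R$ is any ball of radius
$R\le1$, and $h\in W^{1,p}(B_R)$ equals $g$ q.e.\ on $B_R\setminus E$, then
\begin{equation}\label{caccu}
\int_{B_{R/2}}|Du|^pdx\le\gm\int_{B_R}
\Big(|Dh|^p+\frac{|u-h|^p}{R^p}+1\Big)dx.
\end{equation}
To see this, take $\vp=\z(h-u)$ in (\ref{omin}), with $\z$ a cutoff function
between two concentric balls. Then fill the hole and apply the usual
iteration lemma (\cite[Lemma~6.1]{G}). For $x_o\in\rn$ and $r\le\frac12$ set
\begin{gather*}
X(x_o,r)=\Big(r^{p-N}\int_{B_r(x_o)}|Du|^pdx\Big)^{\frac1{p-1}},\qquad
\Omega(r)=r+\int_0^r\om(t)\frac{dt}t,\\
\Phi(x_o,r)=\fint_{B_r(x_o)}|u-g(x_o)|\,dx+X(x_o,r).
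\end{gather*}
By (\ref{caccu}) with $h=g$, we have $\Phi\le\gm$.

\begin{proposition}\label{P:Phi}
For every $x_o\in\rn$ and $0<\rho\le r\le\frac12$,
\begin{equation}\label{Phi}
\Phi(x_o,\rho)\le\gm\Phi(x_o,r)\exp\Big(-\frac1\gm I(x_o;\rho,r)\Big)
+\gm\Omega(2r).
\end{equation}
\end{proposition}

Theorem~\ref{T2} follows at once. We may assume $\rho\le r/4$. Let
$x_o\in B_\rho(y)$ be a Lebesgue point of $u$. Applying (\ref{Phi}) at $x_o$,
with outer radius $\rho$ and inner radius tending to zero,
\[
|u(x_o)-g(y)|\le\gm\Phi(x_o,\rho)+\gm\Omega(2\rho)
\le\gm\Phi(y,2\rho)+\gm\Omega(r).
\]
A second application, at $y$ with radii $2\rho$ and $r/2$, gives
(\ref{est2}).

\subsection{Comparison with Penalized Minima}
We turn to the proof of Proposition~\ref{P:Phi}. Subtract a constant so that
$g(x_o)=0$; now $|u|\le2L$. For $j\ge0$ put
\[
r_j=16^{-j}r,\quad B^j=B_{r_j}(x_o),\quad X_j=X(x_o,r_j),\quad
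\theta_j=\big(\om(r_j)X_j^{p-1}\big)^{\frac1p}+r_j.
\]
Note that $\theta_j\le\gm$ and $\theta_{j+1}\le\gm\theta_j$. By Young's
inequality, for every $\eps>0$,
\begin{equation}\label{young}
\theta_j\le\eps X_j+\eps^{1-p}\om(r_j)+r_j.
\end{equation}
Let $v_j$ minimize
\[
J(v;B^j)+\theta_j^{p-1}r_j^{-p}\int_{B^j}|v-u|\,dx
\qquad\text{over }v\in u+W^{1,p}_o(E\cap B^j).
\]
A minimizer exists by the direct method. Truncation at $\pm2L$ increases
neither term, so we may take $|v_j|\le2L$. By the triangle inequality, the
rescaling of $v_j$ to $B_1$ is a penalized minimum with parameter $\theta_j$.
Comparing $v_j$ with $u$, and then using (\ref{omin}),
\[
0\le\theta_j^{p-1}r_j^{-p}\int_{B^j}|u-v_j|\,dx\le J(u;B^j)-J(v_j;B^j)
\le\gm r_j^{N-p}\theta_j^p.
\]
Hence
\begin{equation}\label{close}
\fint_{B^j}|u-v_j|\,dx\le\gm\theta_j,\qquad
r_j^{p-N}\int_{B^j}|Dv_j|^pdx\le\gm X_j^{p-1}.
\end{equation}
The functions $z_j^\pm=(\pm v_j-Lr_j)_+$ vanish q.e.\ on $B^j\setminus E$.
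Define
\[
M_j^\pm=\sup_{\frac12B^j}z_j^\pm,\qquad m_j^\pm=\sup_{\frac18B^j}z_j^\pm,
\qquad M_j=M_j^++M_j^-,\qquad d_j=M_j-m_j^+-m_j^-,
\]
and $a_j=[\dl_{x_o}(r_j/8)]^{1/(p-1)}$.

\begin{lemma}\label{L:three}
For all $j\ge0$,
\begin{align}
a_jM_j&\le\gm(d_j+\theta_j),\label{r1}\\
M_{j+1}&\le M_j-d_j+\gm\theta_j,\label{r2}\\
X_{j+1}&\le\tfrac14X_j+\gm(d_j+\theta_j).\label{r3}
\end{align}
\end{lemma}
\pf If $M_j^\pm>0$, apply Proposition~\ref{P:key}, after rescaling, to
$w=M_j^\pm+Lr_j\mp v_j$ with $M=M_j^\pm$. In this case
$\min\{w,M\}=M_j^\pm-z_j^\pm$. We obtain (\ref{r1}), and also
\begin{equation}\label{enz}
r_j^{p-N}\int_{\frac18B^j}|Dz_j^\pm|^pdx\le\gm(d_j+\theta_j)^{p-1}.
\end{equation}

On $B^{j+1}\subset\frac18B^j$ we have $\pm v_j\le m_j^\pm+Lr_j$. Therefore
\[
\big(\pm v_{j+1}-m_j^\pm-Lr_j\big)_+\le|v_{j+1}-v_j|\quad\text{in }B^{j+1}.
\]
The left-hand side vanishes q.e.\ on $B^{j+1}\setminus E$. So (\ref{supb})
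and (\ref{close}) give $M_{j+1}^\pm\le m_j^\pm+\gm\theta_j$, and (\ref{r2})
follows.

Finally use (\ref{caccu}) on $\frac18B^j$ with $h=g+z_j^+-z_j^-$, for which
$|h-v_j|\le2Lr_j$. By (\ref{enz}),
\[
X_{j+1}^{p-1}\le\gm(d_j+\theta_j)^{p-1}+\gm r_j^p
+\gm\fint_{B^j}|u-v_j|^pdx.
\]
On the unit ball $\|\vp\|_p^p\le\eps\|D\vp\|_p^p+\gm(\eps)\|\vp\|_1^p$ for
every $\eps>0$. By (\ref{close}) the last average is then at most
$\gm\eps X_j^{p-1}+\gm(\eps)\theta_j^p$. Since $r_j\le\theta_j\le\gm$, a
small enough $\eps$ yields (\ref{r3}).\bbox

\subsection{The Iteration}
Let $Z_j=M_j+cX_j$, where $c>0$ is so small that $c$ times the constant in
(\ref{r3}) is at most $\frac12$. From (\ref{r2}) and (\ref{r3}),
\[
Z_{j+1}\le M_j+\frac c4X_j-\frac12(d_j+\theta_j)+\gm\theta_j.
\]
Estimate the third term by (\ref{r1}), and the last one by (\ref{young})
with $\gm\eps=c/4$. As the $a_j$ are bounded, enlarging $\gm$ gives
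\begin{align*}
Z_{j+1}&\le\Big(1-\frac{a_j}\gm\Big)M_j+\frac c2X_j
+\gm\big(\om(r_j)+r_j\big)\\
&\le\Big(1-\frac{a_j}\gm\Big)Z_j+\gm\big(\om(r_j)+r_j\big).
\end{align*}
Consequently
\[
Z_j\le Z_0\exp\Big(-\frac1\gm\sum_{i<j}a_i\Big)+\gm\Omega(2r).
\]
By (\ref{supb}), (\ref{close}) and (\ref{young}), we have
$Z_0\le\gm\Phi(x_o,r)+\gm\Omega(2r)$. By (\ref{close}) and (\ref{young}), we
have $\Phi(x_o,r_j/2)\le\gm Z_j+\gm\Omega(2r)$. Moreover
$\Phi(x_o,t)\le\gm\Phi(x_o,t')$ whenever $t\le t'\le16t$. In view of
(\ref{capdouble}), this proves (\ref{Phi}).\bbox

\section{Proof of Theorem~\ref{T3}}\label{S:T3}
In both examples $y=0$ and $r_j=4^{-j}$ for $j\ge1$. The constants $\gm$ do
not depend on $j$, nor on the small number $c_o>0$ that is fixed last.

\subsection{Gauges That Are Not Dini}\label{S:exom}
Let $Q_j$ be the cube of side $r_j$ centered at $2r_je_1$, and put
\[
\alpha_j=r_j^{-p}\big(c_o\om(r_j)\big)^{p-1},\qquad\text{with }c_o\om(1)\le1.
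\]
Divide $Q_j$ into congruent cubic cells of side $\ell_j$. In each cell let
$t$ be the distance from its center. Let $U$ be the non-increasing function
of $t$ determined by
\[
U=0\ \text{ for }t\ge\ell_j/2,\qquad
|U'(t)|^{p-1}=\alpha_j\ell_j^Nt^{1-N}\lambda(t/\ell_j),
\]
where $\lambda(\tau)=\min\{1,(2-4\tau)_+\}$. Then $U\to\infty$ as $t\to0$.
Since $\om$ is concave and not Dini, $\om(t)/t\to\infty$ as $t\to0$. We may
therefore take $\ell_j$ so small that
\begin{equation}\label{ell}
U(\ell_j/4)\le\tfrac12,\qquad \alpha_j\ell_j\le c_o\om(\ell_j).
\end{equation}
Call the ball $[U\ge1]$ the \emph{hole} of the cell. Set $u=\min\{U,1\}$ in
the cells and $u=0$ elsewhere. By the coarea formula, the energy of $u$ in a
cell is comparable to $\alpha_j\ell_j^N$. As
$\sum\alpha_jr_j^N<\infty$, we have $u\in W^{1,p}(\rn)$.

Choose $R$ so that all the $Q_j$ lie in $B_{R/2}$, and let $E$ be $B_R$ minus
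the origin and the holes. Any $g\in C_o^\infty(B_R)$ that equals one on
$B_{R/2}$ is a datum for $u$. Since $u=0$ outside the cubes, $u$ does not
tend to $g(0)=1$. In $E$ we have $\Delta_pu=h$, where $h$ is supported in the
shells $\ell_j/4\le t\le\ell_j/2$, and $0\le h\le\gm\alpha_j$ in $Q_j$.

\medskip\noindent\emph{The Wiener integral diverges.} Let
$t_j=(N+3)r_j$, and let $\psi\in C_o^\infty(B_{2t_j})$ be at least one on
the holes of $Q_j$. Apply Green's formula in each cell, and then the H\"older
and Poincar\'e inequalities. Since $\alpha_jr_j^p\le1$,
\[
\frac{\alpha_jr_j^N}\gm\le\int_{Q_j}\big(|Du|^{p-1}|D\psi|+h|\psi|\big)dx
\le\gm(\alpha_jr_j^N)^{\frac{p-1}p}\|D\psi\|_p.
\]
Thus $[\dl_0(t_j)]^{1/(p-1)}\ge c_o\om(r_j)/\gm$, and
$\sum\om(r_j)=\infty$.

\medskip\noindent\emph{The function $u$ is an $\om$-minimum.} Let $B$ be a
ball of radius $r\le1$. By density it suffices to consider
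$\vp\in C_o^\infty(E\cap B)$. We have
\begin{equation}\label{deficit}
J(u;B)-J(u+\vp;B)=p\int h\vp\,dx-\int_B\mathcal R\,dx,
\end{equation}
where $\mathcal R=|Du+D\vp|^p-|Du|^p-p|Du|^{p-2}Du\cdot D\vp$ satisfies
\[
\mathcal R\ge0,\qquad |D\vp|^p\le\gm\big(\mathcal R+|Du|^p\big).
\]
Split $h=h'+h''$, where $h'$ is the part carried by the cells contained in
$B$. In $B\cap Q_j$, by (\ref{ell}) and the concavity of $\om$,
\[
h''\dist(x,\partial B)\le\gm\alpha_j\min\{\ell_j,r\}\le\gm c_o\om(r).
\]
Hardy's inequality in $B$ then gives
\begin{equation}\label{h2}
\int h''|\vp|\,dx\le\gm c_o\om(r)\Big(r^N+\int_B|D\vp|^pdx\Big).
\end{equation}

Suppose $h'\not\equiv0$, so that $B$ contains a cell. Then every cell meeting
$B$ has side at most $\gm r$. Let $S$ be the complement of the union of the
balls $[t<\ell_j/4]$. By (\ref{ell}),
$|Du|^p\le\gm c_o\om(r)$ on $S\cap B$. Extend $\vp|_S$ from each shell into
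the ball it surrounds, by the standard scale-invariant extension. The
resulting function is supported in a ball of radius $\gm r$, and its energy
is at most $\gm\int_S|D\vp|^pdx$. Put $m(x)=\min\{r,|x|\}$. Since $p<N$, the
Poincar\'e and Hardy inequalities give
\[
\int_S\frac{|\vp|^p}{m^p}dx\le\gm\int_S|D\vp|^pdx
\le\gm\int_B\mathcal R\,dx+\gm c_o\om(r)r^N.
\]
On the other hand, in $Q_j$,
\[
(h'm)^{\frac p{p-1}}\le\gm\alpha_jc_o\om(r_j)\min\{1,r/r_j\}
\le\gm c_o\om(r)\alpha_j.
\]
Each cell contained in $B$ contributes at least $\alpha_j\ell_j^N/\gm$ to
$J(u;B)$. So, by Young's inequality,
\begin{equation}\label{h1}
p\int h'|\vp|\,dx\le\int_B\mathcal R\,dx+\gm c_o\om(r)\big(J(u;B)+r^N\big).
\end{equation}
Inserting (\ref{h2}) and (\ref{h1}) into (\ref{deficit}),
\[
J(u;B)-J(u+\vp;B)\le\gm c_o\om(r)\big(J(u;B)+J(u+\vp;B)+r^N\big).
\]
For $c_o$ small this implies (\ref{omin}), with $\om(r)$ in place of
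$L$.\bbox

\subsection{Moduli Whose Square Root Is Not Dini}
Let $p=2<N$. Replacing $\mu$ by $\min\{\mu,1\}$, we may assume $\mu\le1$. Put
$\lambda(t)=c_o\sqrt{\mu(t^2)}$ with $c_o\le1$, so that
$\int_0^1\lambda(t)dt/t=\infty$. Let $\Gamma\ge4^N$ be a large constant,
depending only on $N$, to be chosen. For $0<\eps<1/\Gamma$ define
\[
G_\eps(t)=t\ \text{ for }t\le\Gamma\eps,\qquad
G_\eps'(t)=\exp\int_{\Gamma\eps}^t\lambda(\tau)\frac{d\tau}\tau
\ \text{ for }t>\Gamma\eps,
\]
and let $b(\eps)$ solve $G_\eps(b)=1$. For each fixed $t>0$ we have
$G_\eps'(t)\to\infty$ as $\eps\to0$. Hence $b(\eps)\to0$.

There is a sequence $\eps_j>0$ such that
\begin{equation}\label{epsj}
\frac{\eps_j}2\le\eps_{j+1}\le\eps_j,\qquad \Gamma\sum\eps_j\le\frac12,\qquad
\sum\frac{\eps_j}{b(\eps_j)}=\infty.
\end{equation}
Indeed, pick increasing integers $l_m\ge m$ with $b(2^{-l_m})\le2^{-m}$. List
the numbers $2^{-l}$ in order, repeating $2^{-l_m}$ exactly $2^{l_m-m}$
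times, and discard finitely many initial terms.

Let $x_j=r_je_1$, and define
\[
t_j=|x-x_j|,\qquad H_j=\eps_j\Big(\frac{r_j}{t_j}\Big)^{N-2},\qquad
U_j=G_{\eps_j}(H_j),\qquad U=\sum_jU_j.
\]
The balls $P_j=[H_j>\Gamma\eps_j]\subset B_{r_j/4}(x_j)$ are disjoint, and
$U_j=H_j$ is harmonic outside $P_j$. Outside their union $U\le\frac12$. Set
\[
E=B_2\setminus\big(\{0\}\cup[U\ge1]\big),\qquad u=\min\{U,1\}.
\]
Since $\eps G_\eps'\le1$ on $[0,1]$, the coarea formula bounds the energy of
$\min\{U_j,1\}$ by $\gm r_j^{N-2}$. Hence $u\in W^{1,2}_{\rm loc}(\rn)$. A
smooth datum for $u$ is $g=\z+(1-\z)U$, where $\z\in C_o^\infty(B_1)$ equals
one on $B_{1/2}$. Here $g(0)=1$, whereas $u\le\frac12$ outside the $P_j$. So
$u$ does not tend to $g(0)$.

The complement of $E$ contains the ball $[H_j\ge b(\eps_j)]$, whose Newtonian
capacity is a constant times $r_j^{N-2}\eps_j/b(\eps_j)$. Thus
$\dl_0(2r_j)\ge\eps_j/(\gm b(\eps_j))$, and the Wiener integral diverges by
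(\ref{epsj}).

Define
\[
a(x,v)=1+\mu\big(|v-u(x)|\big).
\]
As $\mu$ is subadditive, $|a(x,v)-a(x,v')|\le\mu(|v-v'|)$. It remains to show
that $u$ is the unique minimum of $J(v)=\int_Ea(x,v)|Dv|^2dx$.

In $P_j$, by (\ref{epsj}),
\[
\sum_{i\ne j}|DU_i|\le\gm\sum_{i\ne j}
\frac{\eps_ir_i^{N-2}}{\max\{r_i,r_j\}^{N-1}}\le\gm\frac{\eps_j}{r_j},
\qquad |DU_j|\ge\Gamma\frac{\eps_j}{r_j},
\]
with $\gm$ independent of $\Gamma$. Fix $\Gamma$ so that
$|Du|\ge\frac12|DU_j|$ in $E\cap P_j$. Writing $k=t_j|DU_j|$, we have in this
set
\begin{equation}\label{lap}
H_j\le\min\{k,1\},\qquad |Du|\ge\frac k{2t_j},\qquad
\Delta u=(N-2)\frac{\lambda(H_j)\,k}{t_j^2}.
\end{equation}
Elsewhere in $E$, $\Delta u=0$. Apply Hardy's inequality with pole $x_j$ in
each of the disjoint balls $B_{r_j/4}(x_j)$, and then with pole at the origin.
This gives, for $\vp\in C_o^\infty(E)$,
\begin{equation}\label{hardy}
\sum_j\int_{P_j}\frac{\vp^2}{t_j^2}dx
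\le\gm\int\Big(|D\vp|^2+\frac{\vp^2}{|x|^2}\Big)dx\le\gm_2\int|D\vp|^2dx,
\end{equation}
with $\gm_2=\gm_2(N)$. We claim that for $c_o$ small, depending on $N$ and
$\mu(1)$,
\begin{equation}\label{point}
2(N-2)\lambda(H)\,k\,\tau\le\frac{\tau^2}{4\gm_2}+\frac{\mu(\tau)k^2}{12}
\qquad\text{if }\tau\ge0,\quad 0<H\le\min\{k,1\}.
\end{equation}
If $\tau\ge H^2$, then $\lambda(H)\le c_o\sqrt{\mu(\tau)}$, and (\ref{point})
is Cauchy's inequality. If $\tau<H^2$, the concavity of $\mu$ gives
\[
\mu(\tau)k^2\ge\tau k\,\frac{\mu(H^2)}H\ge\tau k\sqrt{\mu(1)}\sqrt{\mu(H^2)},
\]
and (\ref{point}) follows again.

Finally, use $|Du+D\vp|^2\ge\frac13|Du|^2-\frac12|D\vp|^2$ and $\mu\le1$,
followed by (\ref{lap})--(\ref{point}). For $\vp\in C_o^\infty(E)$ we obtain
\begin{align*}
J(u+\vp)-J(u)&=\int_E\big(|D\vp|^2-2\vp\Delta u
+\mu(|\vp|)|Du+D\vp|^2\big)dx\\
&\ge\int_E\Big(\frac12|D\vp|^2-2|\vp|\Delta u
+\frac13\mu(|\vp|)|Du|^2\Big)dx\ge\frac14\int_E|D\vp|^2dx.
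\end{align*}
By density the inequality between the two extreme terms holds for all
$\vp\in W^{1,2}_o(E)$. Hence $u$ is the unique minimum.\bbox

\end{document}
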